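\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\cG}{\mathcal G}
\newcommand{\cA}{\mathcal A}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Dom}{Dom}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\exc}{exc}
\DeclareMathOperator{\ind}{ind}

\title{Kernels sampled along a determinantal process:\\ independence, stability and excess}
\author{Claude}
\date{Autonomous unpublished manuscript}

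\begin{document}
\maketitle

\begin{abstract}
Bufetov, Qiu and Shamov proved that the reproducing kernels at the particles of a determinantal process governed by an orthogonal projection are complete in its range. Our main result, Theorem \ref{main}, shows, with no additional hypothesis, that the normalized kernels are also $\ell^2$-linearly independent, and that the configuration remains a uniqueness set when all their $\ell^2$-series are adjoined to the space. The key step, Lemma \ref{key}, is an adaptive exploration of the process controlled by entropy. Theorem \ref{quant} gives a sharp quantitative form of completeness. In Theorem \ref{excess} we prove that the excess is deterministic, and infinite unless the process is number rigid. For the Ginibre process it equals one. Independence fails for every exponent $p>2$, and completeness fails without self-adjointness.
\end{abstract}

\section{Introduction}

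\subsection{Bergman kernels at the zeros of a Gaussian analytic function}

Let $Z$ be the zero set in the unit disc $\D$ of the series $\mathfrak f(z)=\sum_{n\ge0}\zeta_nz^n$ with independent standard complex Gaussian coefficients. Peres and Vir\'ag \cite{PV} identified $Z$ as the determinantal process governed by the reproducing kernel of the Bergman space $A^2(\D)$. Almost surely, no nonzero Bergman function vanishes on $Z$ \cite{BQS,LZ}. Equivalently, the unit vectors
\[
k_x(z)=\frac{1-|x|^2}{\sqrt\pi\,(1-\bar xz)^2},\qquad x\in Z,
\]
span a dense subspace of $A^2(\D)$. For this process our main result reads as follows.

\begin{theorem}\label{gaf}
Almost surely, the following holds for all $h\in A^2(\D)$ and $c\in\ell^2(Z)$. If $h+\sum_{x\in Z}c_xk_x$ vanishes on $Z$, then it vanishes identically. If, in addition, $h=0$, then $c=0$.
\end{theorem}

The series converges locally uniformly, since $\sum_{x\in Z}(1-|x|)^2$ has finite mean. Its sum need not lie in $A^2(\D)$, because $Z$ contains arbitrarily large clusters \cite[Section 9]{BQS}. The exponent $2$ in the independence statement is optimal.

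\begin{proposition}\label{lp}
Almost surely there is a nonzero $c\in\bigcap_{p>2}\ell^p(Z)$ such that the series $\sum_{x\in Z}c_xk_x(z)$ converges absolutely to zero at every $z\in\D$.
\end{proposition}

\subsection{An outline of the main results}

\subsubsection{The Lyons--Peres conjecture and its dual}

Let $X$ be the determinantal process governed by the orthogonal projection $K$ onto a space $H$. If $\dim H<\infty$, the kernels at the particles form a basis of $H$. Lyons and Peres conjectured that they are complete in general \cite[Conjecture 4.6]{L2}. This was proved by Lyons \cite[Theorem 7.11]{L1} for discrete phase spaces, by Ghosh \cite{Gh} for number rigid processes, and by Bufetov, Qiu and Shamov \cite{BQS} in full generality.

The other half of the basis property is independence. It cannot take the form of minimality, which fails for the sine process \cite{Bu1}. On a countable set with counting measure, Lyons's theorem applied to the complement of $X$ shows that the unnormalized kernels satisfy no relation with $\ell^2$ coefficients. For the wired spanning forest this is Morris's recurrence theorem \cite{Mo}. Passing to the complement is impossible in a continuous space.

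Theorem \ref{main} gives $\ell^2$-independence of the \emph{normalized} kernels on every phase space. This is stronger than the earlier statement even in the discrete case, where $K(x,x)\le1$. The theorem also extends the uniqueness property from $H$ to a space that is in general strictly larger.

\subsubsection{Stability and reconstruction}

Completeness alone does not say how well finitely many particles determine a function. Theorem \ref{quant} bounds any linear functional of $h\in H$ by the values of $h$ on $X\cap B$ and the mass of $h$ outside $B$, with an optimal constant. Bufetov and Qiu \cite[Question A]{BQ} asked how a Bergman function can be recovered from its values on $Z$. Their Patterson--Sullivan averages recover any fixed function, and they showed that radial averages do not recover the whole space at once in mean square. Corollary \ref{recon} gives linear formulas, with an error bound, that hold simultaneously for all $h\in H$ and for every $K$.

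\subsubsection{The excess}

The excess counts the particles that can be deleted without losing completeness. Bufetov \cite{Bu1} proved that the sine process has excess one, and remarked that the Ginibre process has excess at most three. Bourgade, Sodin and Zeitouni \cite{BSZ} computed the excess of the $\mathrm{Sine}_\beta$ process. In \cite{Bu2}, Bufetov notes that the Paley--Wiener excess is measurable with respect to the symmetric $\sigma$-algebra, whose triviality is a hypothesis there. We prove this triviality for all orthogonal projections, deduce Theorem \ref{excess}, and determine the excess of the Ginibre process. We do not obtain a formula for the excess of a general kernel, and we do not address the hereditary completeness conjecture of \cite{Bu1}.

\subsection{Formulation of the main results}

We work in the setting of \cite{BQS}. The space $E$ is locally compact, $\sigma$-compact and Polish, and $\mu$ is a Radon measure on $E$. ``Bounded'' means relatively compact, all sets and functions are Borel, and $\#_B=\#(X\cap B)$. The operator $K$ is a locally trace class orthogonal projection onto $H\subset L^2(E,\mu)$, and $X$ has the determinantal law $\PP_K$.

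Inner products are linear in the first argument, and $f\otimes f$ is the operator $h\mapsto\la h,f\ra f$. Fix a Borel map $x\mapsto K_x\in H$ such that each $h\in H$ is represented by the function $h(x)=\la h,K_x\ra$, and put $K(x,y)=K_y(x)$. For $Y\subset E$ write
\[
H(Y)=\{h\in H: h|_Y=0\}.
\]
Almost surely $K(x,x)>0$ at every particle. For $x,y\in X$ set
\[
k_x=\frac{K_x}{\sqrt{K(x,x)}},\qquad G(x,y)=\la k_y,k_x\ra,\qquad Sh=(\la h,k_x\ra)_{x\in X}.
\]
The \emph{sampling operator} $S$ has domain $\{h\in H:Sh\in\ell^2(X)\}$. Let $D_X$ be the set of $z\in E$ with $\sum_{y\in X}|k_y(z)|^2<\infty$. We shall see that almost surely $D_X$ contains $X$ and $\mu$-almost every point of $E$. For $c\in\ell^2(X)$, the series $\sum_yc_yk_y$ converges absolutely on $D_X$.

\begin{theorem}\label{main}
For $\PP_K$-almost every $X$ the following holds.
\begin{enumerate}
\item[(i)] If $h\in H$, $c\in\ell^2(X)$ and $h+\sum_yc_yk_y$ vanishes on $X$, then it vanishes on $D_X$.
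\item[(ii)] If $c\in\ell^2(X)$ and $\sum_yc_yk_y$ vanishes on $X$, then $c=0$.
\item[(iii)] The matrix $G$ is essentially self-adjoint on finitely supported sequences. The operator $S$ is closed, densely defined and injective, and its range is dense in $\ell^2(X)$.
\end{enumerate}
\end{theorem}

The case $c=0$ of (i) is the main theorem of \cite{BQS}, and Theorem \ref{gaf} is a special case of (i) and (ii). By (iii), the identity $\#X=\dim H$ has an analogue in infinite dimension.

\begin{corollary}
Almost surely, the isometric factor $U$ in the polar decomposition $S=U|S|$ is a unitary operator from $H$ onto $\ell^2(X)$. Thus the vectors $U^*\delta_x$, $x\in X$, form a canonical orthonormal basis of $H$ indexed by the particles.
\end{corollary}

In the next statement $0/0$ is read as $0$.

\begin{theorem}\label{quant}
Let $f\in H$.
\begin{enumerate}
\item[(a)] For every bounded set $B$ and every positive function $w$ on $B$,
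\[
\E\sup_{h\in H}\frac{|\la h,f\ra|^2}{\sum_{x\in X\cap B}|h(x)|^2/w(x)+\int_{E\setminus B}|h|^2d\mu}\le\Big(1+\int_Bw\,d\mu\Big)\|f\|^2.
\]
\item[(b)] For bounded sets $B_1\subset B_2\subset\cdots$ and every $s>0$, the random variable
\[
M=\sup_n\ \sup_{h\in H(X\cap B_n)}\frac{|\la h,f\ra|^2}{\int_{E\setminus B_n}|h|^2d\mu}
\quad\text{satisfies}\quad \PP(M>s)\le\frac{\|f\|^2}{s}.
\]
\end{enumerate}
Neither constant can be improved.
\end{theorem}

\begin{corollary}\label{recon}
In the setting of (b), almost surely there are coefficients $a_{n,x}$, determined by $f$, $B_n$ and $X\cap B_n$, such that for all $n$ and all $h\in H$,
\[
\Big|\la h,f\ra-\sum_{x\in X\cap B_n}a_{n,x}h(x)\Big|^2\le M\int_{E\setminus B_n}|h|^2d\mu .
\]
\end{corollary}

Taking $f=K_z$ recovers the value $h(z)$.

When $H(X)=0$, let $\exc X$ be the supremum of $\#F$ over the finite sets $F\subset X$ with $H(X\setminus F)=0$. The process is \emph{number rigid} if, for every bounded $B$, the number $\#_B$ is almost surely a function of $X\setminus B$.

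\begin{theorem}\label{excess}
There is a constant $e(K)\in\{0,1,\dots,\infty\}$ such that $\exc X=e(K)$ almost surely. If $\PP_K$ is not number rigid, then $e(K)=\infty$.
\end{theorem}

\begin{theorem}\label{ginibre}
Let $H$ be the Fock space of entire functions in $L^2(\C,\pi^{-1}e^{-|z|^2}dA)$, so that $X$ is the Ginibre process. Then $e(K)=1$. Almost surely, deleting any one particle leaves a uniqueness set for $H$, and deleting any two does not.
\end{theorem}

The excess is additive under direct sums. Independent copies of the Ginibre process therefore realize every positive value of $e(K)$, and infinitely many copies give a rigid process of infinite excess.

The authors of \cite{BQS} ask whether their results extend beyond self-adjoint kernels. Completeness does not, even for arbitrarily small perturbations of orthogonal projections.

\begin{proposition}\label{oblique}
For every $\varepsilon>0$ there are a countable set $E$ and an idempotent $K$ of infinite rank on $\ell^2(E)$ with the following properties. It differs from an orthogonal projection by a compact operator of norm less than $\varepsilon$, and it is a correlation kernel of the empty point process.
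\end{proposition}

\subsubsection{The key lemma}

To prove independence, we interpolate prescribed values on $X\cap B$ and estimate the error at the remaining particles. A determinant identity bounds the error in $L^2(\mu)$. However, the interpolant depends on $X\cap B$, and the conditional intensity of the remaining particles may be large exactly where the error is concentrated. We therefore continue to reveal particles wherever the conditional intensity is large. An entropy estimate shows that only finitely many particles are revealed in this way.

\begin{lemma}\label{key}
Assume that $K(x,x)=1$ for $\mu$-almost every $x$. Let $B$ be bounded and $\delta>0$. On an extension of the probability space there are a $\sigma$-algebra $\cG$, a $\cG$-measurable finite set $Y\subset X$, a $\cG$-measurable function $W:E\to(0,1]$, and an event $\Omega$ with $\PP(\Omega)\ge1-\delta$, such that:
\begin{enumerate}
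\item[(a)] $X\cap B\subset Y$ on $\Omega$;
\item[(b)] every $\cG$-measurable random function $\psi$ on $E$ satisfies
\[
\E\Big[\chi_\Omega\sum_{x\in X\setminus Y}|\psi(x)|^2\Big]\le e^6\,\E\int|\psi|^2W\,d\mu;
\]
\item[(c)] for every square-integrable function $F$ on $E$ there is a $\cG$-measurable $h\in H$ with $h=F$ on $Y$ and $\E\int|F-h|^2W\,d\mu\le\|F\|^2$.
\end{enumerate}
\end{lemma}

\section{Conditioning on a thinning}\label{thin}

Let $g:E\to[0,1)$ satisfy
\[
\sup g<1,\qquad m:=\int g(x)K(x,x)\,d\mu(x)<\infty .
\]
Reveal each particle $x\in X$ independently with probability $g(x)$, and let $Y$ be the finite set of revealed particles.

Put $\mu'=(1-g)\mu$, and write $\la\cdot,\cdot\ra'$ and $\|\cdot\|'$ for the inner product and norm of $L^2(\mu')$. The operator $T=\int g(x)K_x\otimes K_x\,d\mu(x)$ on $H$ satisfies
\[
\tr T=m,\qquad 0\le T\le\sup g,\qquad \la h,f\ra'=\la(1-T)h,f\ra .
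\]
For $f\in H$ put $f'=(1-T)^{-1}f$, so that $\la h,f\ra=\la h,f'\ra'$. In particular, $K_x'$ is the reproducing kernel of $H\subset L^2(\mu')$.

Let $\Gamma$ denote Gram determinants for $\la\cdot,\cdot\ra'$, and abbreviate $\Gamma(Y)=\Gamma((K_y')_{y\in Y})$. Let $\Pi_Y$ be the $\la\cdot,\cdot\ra'$-orthogonal projection onto the span of the $K_y'$, $y\in Y$. Its kernel is $H(Y)$. Define
\[
M_Y(f)=\sup_{h\in H(Y)}\frac{|\la h,f\ra|^2}{\|h\|'^2}=\|f'-\Pi_Yf'\|'^2 .
\]
Then
\begin{equation}\label{gram}
\Gamma((K'_y)_{y\in Y},f')=\Gamma(Y)M_Y(f),
\end{equation}
and $\kappa_Y(x):=M_Y(K_x)$ is the diagonal of the reproducing kernel of $H(Y)\subset L^2(\mu')$. Finally, let $\Lambda=\sum_{n\ge0}(g\mu)^{\otimes n}/n!$, a measure on finite tuples of points.

The first lemma is known; see Claeys and Glesner \cite{CG}. We include a proof in our notation.

\begin{lemma}\label{cond}
The set $Y$ has density $j(Y)=\det(1-T)\,\Gamma(Y)$ with respect to $\Lambda$. Given $Y$, the process $X\setminus Y$ is determinantal and is governed by the orthogonal projection onto $H(Y)$ in $L^2(\mu')$.
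\end{lemma}

\begin{proof}
Consider vectors $f_x\in H$ and a signed measure $\sigma$ with $\int\|f_x\|^2d|\sigma|<\infty$. The operator $(1-T)^{-1}(f\otimes f)$ acts by $h\mapsto\la h,f'\ra'f'$. The Fredholm expansion therefore gives
\begin{equation}\label{fred}
\det\Big(1-T+\int f_x\otimes f_x\,d\sigma\Big)=\det(1-T)\sum_{n\ge0}\frac1{n!}\int\Gamma(f'_{x_1},\dots,f'_{x_n})\,d\sigma^{\otimes n}.
\end{equation}
Take $a:E\to[0,1]$, and $b:E\to[-1,0]$ with bounded support. Then
\[
\E\prod_{y\in Y}a(y)\prod_{x\in X\setminus Y}(1+b(x))=\E\prod_{x\in X}\big(1-g+ga+(1-g)b\big)(x).
\]
This equals the left side of \eqref{fred} with $f_x=K_x$ and $\sigma=ag\mu+b\mu'$. Expand the right side according to the two parts of $\sigma$. By the Schur complement formula,
\[
\Gamma(Y\cup\{x_1,\dots,x_l\})=\Gamma(Y)\det[K^Y(x_i,x_k)]_{i,k\le l},
\]
where $K^Y$ is the reproducing kernel of $H(Y)\subset L^2(\mu')$. Summing over $l$, we obtain
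\[
\int j(Y)\prod_{y\in Y}a(y)\,\det(1+bK^Y)_{L^2(\mu')}\,d\Lambda(Y).
\]
These expectations determine the joint law of $Y$ and $X\setminus Y$.
\end{proof}

Part (a) of the next lemma is a version of the martingale identity of \cite{BLPS}, \cite[Lemma 7.17]{L1} and \cite[Proposition 4.1]{BQS}; see also \cite{MDK}. Part (b) is a pointwise version of the variance bound in the first three of these papers. Part (c) has a finite-dimensional ancestor in volume sampling \cite{DW}, and part (d) is analogous to Morris's martingale \cite{Mo}.

\begin{lemma}\label{step}
Let $f\in H$.
\begin{enumerate}
\item[(a)] $\E M_Y(f)=\|f\|^2$. In particular, $\E\kappa_Y(x)=K(x,x)$.
\item[(b)] If $g\le1/2$, then $\displaystyle\int\frac{\Var\kappa_Y(x)}{K(x,x)}\,d\mu(x)\le4m$.
\item[(c)] Write $\Pi_Yf'=\sum_{y\in Y}c_yK_y'$. Then $\E\sum_{y\in Y}w(y)|c_y|^2\le\|f\|^2\int gw\,d\mu$ for every $w\ge0$.
\item[(d)] For a square-integrable function $F$ on $E$, let $N_Y=\min\{\|F-h\|'^2:h\in H,\ h|_Y=F|_Y\}$. Then $\E N_Y\le\|F\|^2$.
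\end{enumerate}
\end{lemma}

\begin{proof}
Since $\Gamma(Y)>0$ almost surely, the $c_y$ are unique and interpolation on $Y$ is possible.

(a) Apply \eqref{fred} with $f_x=K_x$ and $\sigma=g\mu$, together with one extra atom of unit mass that carries the vector $f$. The left side is $\det(1+f\otimes f)=1+\|f\|^2$. By \eqref{gram}, the right side is $1+\E M_Y(f)$.

(b) The variable $\xi=\|\Pi_Yf'\|'^2=\|f'\|'^2-M_Y(f)$ satisfies
\[
0\le\xi\le\la(1-T)^{-1}f,f\ra\le2\|f\|^2,\qquad \E\xi=\la T(1-T)^{-1}f,f\ra\le2\la Tf,f\ra .
\]
Hence $\Var M_Y(f)\le\E\xi^2\le4\|f\|^2\la Tf,f\ra$. Take $f=K_x$ and use $\int\la TK_x,K_x\ra\,d\mu(x)=\tr T=m$.

(c) The vector $\Pi_Yf'$ is no farther than $f'$ from the span of the $K_z'$, $z\in Y\setminus y$. Therefore
\[
|c_y|^2\,\Gamma(Y)=\Gamma((K'_z)_{z\in Y\setminus y},\Pi_Yf')\le\Gamma(Y\setminus y)\,M_{Y\setminus y}(f).
\]
Multiply by $w(y)\det(1-T)$, sum over $y\in Y$, and integrate against $\Lambda$. The right side becomes $\int gw\,d\mu\cdot\E M_Y(f)$, and (a) applies.

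(d) Subtracting an element of $H$ from $F$ does not change $N_Y$, so we may assume $F\perp H$. If $F=0$ almost everywhere, then $N_Y=0$ almost surely. Otherwise normalize $\|F\|=1$, and mark with a hat the objects attached to $\widehat H=H\oplus\C F$.

Let $F_0$ be the component of $F$ that is $\la\cdot,\cdot\ra'$-orthogonal to $H$, and put $\tau=\|F_0\|'^2>0$. The Schur complement formula gives $\det(1-\widehat T)=\tau\det(1-T)$. The reproducing kernel of $\widehat H\subset L^2(\mu')$ is that of $H$ plus $F_0(x)\overline{F_0(y)}/\tau$. Let $A=[K_y'(x)]_{x,y\in Y}$, and let $v$ be the column $F_0|_Y$. When $j(Y)>0$,
\[
\widehat j(Y)=\tau\det(1-T)\det(A+vv^*/\tau)=j(Y)\,(\tau+v^*A^{-1}v).
\]
The number $v^*A^{-1}v$ is the least value of $\|h\|'^2$ over $h\in H$ with $h|_Y=v$. So the last factor is $N_Y$, and $\E N_Y\le\int\widehat j\,d\Lambda=1$.
\end{proof}

The pair $(H(Y),\mu')$ again satisfies our standing assumptions, since $\kappa_Y(x)\le K(x,x)/(1-\sup g)$. By Lemma \ref{cond}, the construction can be iterated, with each new $g$ depending measurably on the particles already revealed.

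\section{Stability: proof of Theorem \ref{quant} and Corollary \ref{recon}}

\begin{proof}[Proof of Theorem \ref{quant}]
(a) Take $g=t\chi_B$ with $0<t<1$. For every $h\in H$,
\[
\la h,f\ra=\sum_{y\in Y}\bar c_y\,h(y)+\la h,f'-\Pi_Yf'\ra'.
\]
Since $Y\subset X\cap B$, the Cauchy--Schwarz inequality gives
\[
|\la h,f\ra|^2\le\Big(M_Y(f)+\sum_{y\in Y}w(y)|c_y|^2\Big)\Big(\sum_{x\in X\cap B}\frac{|h(x)|^2}{w(x)}+\int(1-t\chi_B)|h|^2d\mu\Big).
\]
By Lemma \ref{step}(a) and (c), the first factor has mean at most $(1+\int_Bw\,d\mu)\|f\|^2$. Divide by the second factor, take the supremum over $h$, and let $t\uparrow1$. Monotone convergence proves (a).

(b) Put $B_0=\emptyset$ and iterate the thinning with $g_n=t\chi_{B_n\setminus B_{n-1}}$. After $n$ steps the revealed set is some $Y_n\subset X\cap B_n$, and the reference measure is $(1-t\chi_{B_n})\mu$. Let
\[
M_n^t=\sup_{h\in H(Y_n)}\frac{|\la h,f\ra|^2}{\int(1-t\chi_{B_n})|h|^2d\mu}.
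\]
Apply Lemma \ref{step}(a) to the vector that represents $h\mapsto\la h,f\ra$ in the current space. It shows that $(M_n^t)_{n\ge0}$ is a nonnegative martingale with $M_0^t=\|f\|^2$. Hence $\PP(\sup_nM_n^t>s)\le\|f\|^2/s$. Replacing $H(Y_n)$ by its subspace $H(X\cap B_n)$ preserves this bound. After this replacement, the supremum over $n$ increases to $M$ as $t\uparrow1$.

For sharpness, suppose that $B$ and $E\setminus B$ have positive measure. Let $H=\C f$ with $f=\sqrt\lambda\,f_0+\sqrt{1-\lambda}\,f_1$. Here $f_0$ is a unit vector that is positive on $B$ and zero elsewhere, and $f_1$ is a unit vector supported off $B$. The left side of (a) is
\[
1+\int_B\frac{|f|^2}{|f|^2/w+1-\lambda}\,d\mu ,
\]
which tends to $1+\int_Bw\,d\mu$ as $\lambda\uparrow1$. If all $B_n$ equal $B$, then $M=(1-\lambda)^{-1}$ with probability $1-\lambda$, so (b) is sharp too.
\end{proof}

Apply (b) to an exhausting sequence and a countable dense set of vectors $f$. Almost surely, every $h\in H(X)$ is orthogonal to all these vectors. This recovers the theorem of \cite{BQS}:
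\begin{equation}\label{complete}
H(X)=0\quad\text{almost surely.}
\end{equation}

\begin{proof}[Proof of Corollary \ref{recon}]
When $M<\infty$, the functional $\chi_{E\setminus B_n}h\mapsto\la h,f\ra$ is well defined on $\chi_{E\setminus B_n}H(X\cap B_n)$ and has norm at most $\sqrt M$. Let $u_n\in L^2(E\setminus B_n)$ be its representative of least norm. The functional $\la h,f\ra-\la h,u_n\ra$ vanishes on $H(X\cap B_n)$. It is therefore a linear combination of the finitely many evaluations at $X\cap B_n$, and $|\la h,u_n\ra|^2\le M\int_{E\setminus B_n}|h|^2d\mu$.
\end{proof}

\section{The exploration: proof of Lemma \ref{key}}

Start from $Y_0=\emptyset$ and $W_0=1$. Given $Y_n$ and $W_n$, let $\kappa_n$ be the diagonal of the reproducing kernel of $H(Y_n)\subset L^2(W_n\mu)$, and put
\[
Z_n=B\cup\{\kappa_n>e^6\},\qquad g_n=\tfrac12\chi_{Z_n},\qquad W_{n+1}=(1-g_n)W_n .
\]
Obtain $Y_{n+1}$ from $Y_n$ by adding each $x\in X\setminus Y_n$ independently with probability $g_n(x)$. Let $\cG_n=\sigma(Y_1,\dots,Y_n)$ and
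\[
m_n=\int g_n\kappa_nW_n\,d\mu,\qquad b_n=\int_Bg_n\kappa_nW_n\,d\mu .
\]
As long as the $m_n$ are finite, Section \ref{thin} applies at each step. In particular, given $\cG_n$, the process $X\setminus Y_n$ has intensity $\kappa_nW_n\mu$. So $b_n$ is the conditional mean number of particles of $B$ revealed in passing from $Y_n$ to $Y_{n+1}$, and
\begin{equation}\label{bsum}
\sum_n\E b_n\le\E\#_B=\mu(B).
\end{equation}

Define $\varphi(s)=s\log s-s+1$ for $s\ge1$ and $\varphi(s)=0$ for $0\le s\le1$. Then $\varphi(s)\ge5s$ for $s>e^6$. The function $s\log s-s+1-\varphi(s)$ is convex, so for $s>0$ and $u\ge0$,
\begin{equation}\label{breg}
\varphi(u)-\varphi(s)-\varphi'(s)(u-s)\le u\log\frac us-u+s\le\frac{(u-s)^2}{s}.
\end{equation}
Consider the entropy
\[
\Phi_n=\int\varphi(\kappa_n)W_n\,d\mu,\qquad\Phi_0=0.
\]
Suppose that $\E\Phi_n<\infty$. The bound $\varphi(s)\ge5s$ on $Z_n\setminus B$ gives
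\[
5(m_n-b_n)\le\int g_n\varphi(\kappa_n)W_n\,d\mu\le\Phi_n .
\]
Hence $\E m_n<\infty$, and the next step is legitimate. By Lemma \ref{step}(a), $\E[\kappa_{n+1}(x)\mid\cG_n]=\kappa_n(x)$. Using \eqref{breg} and then Lemma \ref{step}(b), we obtain
\begin{align*}
\E[\Phi_{n+1}\mid\cG_n]
&\le\int(1-g_n)\varphi(\kappa_n)W_n\,d\mu+\int\frac{\Var(\kappa_{n+1}\mid\cG_n)}{\kappa_n}\,W_n\,d\mu\\
&\le\Phi_n-5(m_n-b_n)+4m_n=\Phi_n-m_n+5b_n .
\end{align*}
By induction, all the $\Phi_n$ are integrable. Since $\Phi_n\ge0$, summation and \eqref{bsum} give
\[
\sum_n\E m_n\le5\mu(B).
\]

Choose $n$ with $2\,\E m_n\le\delta$, and put
\[
\cG=\cG_n,\qquad Y=Y_n,\qquad W=W_n,\qquad\Omega=\{(X\setminus Y_n)\cap Z_n=\emptyset\}.
\]
The mean number of particles of $X\setminus Y_n$ in $Z_n$ is $2\,\E m_n$, so $\PP(\Omega)\ge1-\delta$. Assertion (a) holds because $B\subset Z_n$. On $\Omega$, every particle of $X\setminus Y$ lies in $\{\kappa_n\le e^6\}$. The left side of (b) is thus at most
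\[
\E\int_{\{\kappa_n\le e^6\}}|\psi|^2\kappa_nW_n\,d\mu\le e^6\,\E\int|\psi|^2W\,d\mu .
\]

For (c), set $h_0=0$, and suppose that $h_l\in H$ agrees with $F$ on $Y_l$. Apply Lemma \ref{step}(d) to the function $F-h_l$ and the space $H(Y_l)\subset L^2(W_l\mu)$. Adding the minimizer to $h_l$ gives $h_{l+1}\in H$ that agrees with $F$ on $Y_{l+1}$ and satisfies
\[
\E\Big[\int|F-h_{l+1}|^2W_{l+1}\,d\mu\ \Big|\ \cG_l\Big]\le\int|F-h_l|^2W_l\,d\mu .
\]
Take $h=h_n$. \qed

\section{Proof of Theorem \ref{main}}

Replace $\mu$ by $K(x,x)\mu$ and each $h\in H$ by $h(x)/\sqrt{K(x,x)}$. This unitary change preserves $\PP_K$, $G$ and $S$. Points with $K(x,x)=0$ can be ignored, as all of $H$ vanishes there. We may thus assume $K(x,x)=1$, so that $k_x=K_x$ and $Sh=h|_X$.

The second correlation function is now at most $1$, and $\int|K(z,y)|^2d\mu(y)=1$. Hence, for bounded $B$,
\[
\E\sum_{x\in X\cap B}\sum_{y\in X}|K(x,y)|^2\le2\mu(B),\qquad\E\sum_{y\in X}|K(z,y)|^2=1 .
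\]
So almost surely $D_X$ contains $X$ and $\mu$-almost every point. Note that $z\in D_X$ exactly when $K_z\in\Dom S$. In particular, $G$ maps the space $c_{00}$ of finitely supported sequences into $\ell^2(X)$.

\begin{proposition}\label{dense}
Almost surely, both $\Ran S$ and $(1+G)c_{00}$ are dense in $\ell^2(X)$.
\end{proposition}

\begin{proof}
Fix a countable base of bounded open sets. Each $\delta_x$, $x\in X$, equals $\chi_V|_X$ for some $V$ in the base. It therefore suffices to fix $V$ and to show that $b=\chi_V|_X$ lies almost surely in the closure of both subspaces.

Take an exhaustion $V\subset B_1\subset B_2\subset\cdots$ by bounded sets. Apply Lemma \ref{key} to $B_i$, with $\delta=2^{-i}$ and $F=\chi_V$. Use conditionally independent explorations of the same $X$ for different $i$, and denote the outputs by $Y^i$, $W^i$, $\Omega_i$, $h_i$.

First put $r_i=h_i|_X-b$. This sequence vanishes on $Y^i$. By parts (b) and (c) of the lemma,
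\[
\E[\chi_{\Omega_i}\|r_i\|^2]\le e^6\mu(V).
\]

Next let $G_i$ be the restriction of $G$ to $Y^i\times Y^i$. Define
\[
a_i=(1+G_i)^{-1}(b|_{Y^i}),\qquad\psi_i=\sum_{y\in Y^i}a_i(y)K_y,\qquad\tilde r_i=(1+G)a_i-b,
\]
where $a_i$ is extended by zero to $X$. The function $\psi_i$ depends only on $Y^i$, and
\[
\|\psi_i\|^2=\la G_ia_i,a_i\ra\le\|b\|^2=\#_V .
\]
The sequence $\tilde r_i$ vanishes on $Y^i$. On $\Omega_i$, it equals $\psi_i$ at all the other particles. Since $W^i\le1$, part (b) of the lemma gives
\[
\E[\chi_{\Omega_i}\|\tilde r_i\|^2]\le e^6\,\E\#_V=e^6\mu(V).
\]

By the Borel--Cantelli lemma, almost surely $\Omega_i$ occurs for all large $i$. By Fatou's lemma, $\liminf_i(\|r_i\|^2+\|\tilde r_i\|^2)<\infty$. Along a subsequence, $r_i$ and $\tilde r_i$ are thus bounded in $\ell^2(X)$; in particular, $h_i\in\Dom S$. Both vanish on $X\cap B_i$, so both tend weakly to zero. Hence $b$ lies in the weak closure of each subspace, which coincides with the norm closure. This conclusion concerns $X$ alone, so by Fubini's theorem it holds $\PP_K$-almost surely.
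\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Fix $X$ satisfying the assertions above and \eqref{complete}. The operator $S$ is closed because evaluations are continuous, and it is injective by \eqref{complete}. Its domain contains the complete system $(K_x)_{x\in X}$. Its range is dense by Proposition \ref{dense}. The operator $G$ on $c_{00}$ is symmetric and nonnegative, and $(1+G)c_{00}$ is dense. So $G$ is essentially self-adjoint, and (iii) is proved.

Let $L=\operatorname{span}\{K_x:x\in X\}$. We claim that $L$ is dense in $\Dom S$ for the graph norm. Suppose that $f\in\Dom S$ is orthogonal to $L$ in the graph inner product. For $a\in c_{00}$ and $\psi=\sum_ya_yK_y$ we have $S\psi=Ga$, and
\[
0=\la f,\psi\ra+\la Sf,S\psi\ra=\la Sf,(1+G)a\ra .
\]
Proposition \ref{dense} gives $Sf=0$, hence $f=0$. This proves the claim.

Now take $h\in H$ and $c\in\ell^2(X)$. For $z\in D_X$,
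\[
h(z)+\sum_yc_yK_y(z)=\la h,K_z\ra+\la c,SK_z\ra .
\]
If the left side vanishes on $X$, then the functional $f\mapsto\la h,f\ra+\la c,Sf\ra$ vanishes on $L$. It is continuous in the graph norm, so it vanishes on $\Dom S$. Taking $f=K_z$ proves (i). If $h=0$, we get $c\perp\Ran S$, which proves (ii).
\end{proof}

\begin{remark}
Assertion (ii) and the essential self-adjointness of $G$ hold for every locally trace class positive contraction $K$. Indeed, such a $K$ is the compression of a locally trace class orthogonal projection on $E\sqcup\mathbb N$ \cite[Section 3.3]{L2}. Run the exploration for that projection with $Z_n$ intersected with $E$ and with $\Phi_n$ integrated over $E$ only. The same estimates give Proposition \ref{dense} for the particles in $E$. The last proof then applies with $H$ replaced by the closed span of their kernels.
\end{remark}

\section{Triviality of the symmetric $\sigma$-algebra: proof of Theorem \ref{excess}}

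Call an event \emph{symmetric} if, for every bounded $B$, its indicator is almost surely a Borel function of the pair $(\#_B,X\setminus B)$. Every tail event is symmetric. The next proof develops the variance argument for tail triviality in \cite{BLPS,L1,BQS}.

\begin{proposition}\label{zeroone}
If $K$ is an orthogonal projection, every symmetric event has probability $0$ or $1$.
\end{proposition}

\begin{proof}
Fix a bounded set $B$. We use two known facts.
\begin{itemize}
\item Given $X\setminus B$, the process $X\cap B$ is determinantal. Its kernel $K^B$ is a trace class positive contraction on $L^2(B)$, and $\E K^B=\chi_BK\chi_B$. This is \cite[Lemma 1.11 and Proposition 4.1]{BQS}, combined with bounded convergence.
\item The process with kernel $\sum_i\lambda_i\,\phi_i\otimes\phi_i$, where the $\phi_i$ are orthonormal and $\sum_i\lambda_i<\infty$, is the mixture of the processes with kernels $Q=\sum_iI_i\,\phi_i\otimes\phi_i$. Here the $I_i$ are independent Bernoulli variables with means $\lambda_i$ \cite[Theorem 7]{HKPV}.
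\end{itemize}
We can therefore couple $X$ with a random orthogonal projection $Q$ such that $\E Q=\chi_BK\chi_B$ and, given $(X\setminus B,Q)$, the process $X\cap B$ has law $\PP_Q$. In particular, $\#_B=\operatorname{rank}Q$.

Fix a bounded set $D$ and let $B\supset D$ increase to $E$. Since $Q^2=Q$ and $K^2=K$, the Hilbert--Schmidt norm satisfies
\[
\E\|(Q-K)\chi_D\|_2^2=2\|K\chi_D\|_2^2-2\|\chi_BK\chi_D\|_2^2=2\|\chi_{E\setminus B}K\chi_D\|_2^2\longrightarrow0 .
\]
Consequently, $\chi_DQ\chi_D=(Q\chi_D)^*(Q\chi_D)$ tends to $\chi_DK\chi_D$ in trace norm, in probability.

Let $\cA$ be symmetric. Its indicator is a function of $(X\setminus B,Q)$. For $a:E\to[-1,0]$ supported in $D$, bounded convergence gives
\[
\E\Big[\chi_\cA\prod_{x\in X}(1+a(x))\Big]=\E\big[\chi_\cA\det(1+a\chi_DQ\chi_D)\big]\longrightarrow\PP(\cA)\det(1+a\chi_DK\chi_D).
\]
The left side does not depend on $B$. If $\PP(\cA)>0$, it follows that $\PP_K(\,\cdot\mid\cA)=\PP_K$, and so $\PP(\cA)=1$.
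\end{proof}

\begin{proof}[Proof of Theorem \ref{excess}]
For a simple configuration $X$ with $\dim H(X)<\infty$, define
\[
\ind X=\sup\{\#F-\dim H(X\setminus F):F\subset X\text{ finite}\}\in\mathbb Z\cup\{\infty\}.
\]
Deleting a point raises $\dim H(\cdot)$ by $0$ or $1$, so the expression in braces is nondecreasing in $F$. For an exhaustion $(B_n)$ by bounded sets we thus have
\[
\ind X=\lim_n\big(\#_{B_n}-\dim H(X\setminus B_n)\big).
\]
This is a Borel function. Indeed, $\dim H(X)$ is the trace of the strong limit of the operators $(1+n\sum_{x\in X\cap B_n}K_x\otimes K_x)^{-1}$. The limit formula shows that, for every bounded $B$,
\begin{equation}\label{index}
\ind X=\#_B+\ind(X\setminus B).
\end{equation}

If $H(X)=0$, then $\ind X=\exc X$. The inequality $\ge$ is immediate. For the reverse, let $F\subset X$ be finite and put $d=\dim H(X\setminus F)$. No nonzero element of $H(X\setminus F)$ vanishes on $F$. We can therefore restore $d$ points of $F$, each lowering the dimension by one, and obtain a uniqueness set. The other $\#F-d$ points can then be deleted from $X$.

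By \eqref{complete} and \eqref{index}, each event $\{\exc X=k\}$ is symmetric. Proposition \ref{zeroone} shows that $\exc X$ is almost surely a constant $e(K)$. If $e(K)<\infty$, then \eqref{index} gives $\#_B=e(K)-\ind(X\setminus B)$, which is number rigidity.
\end{proof}

\section{The Ginibre process: proof of Theorem \ref{ginibre}}

As in \cite{Bu1}, we study the growth of a product with zeros at the particles. Here $d\mu=\pi^{-1}e^{-|z|^2}dA$. Let $X_N$ be the $N$-point Ginibre ensemble. With respect to $\mu^{\otimes N}$ it has density $|\Delta|^2/(N!\prod_{i<N}i!)$, where $\Delta$ is the Vandermonde determinant, and $X_N\to X$ in law.

Let $\gamma_k$, $k\ge1$, be independent Gamma variables of shape $k$. By Kostlan's theorem \cite{Ko,HKPV}, the squared moduli of the particles of $X_N$ and of $X$ are distributed as $\{\gamma_k\}_{k\le N}$ and $\{\gamma_k\}_{k\ge1}$, respectively. For $t\ge1$ put
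\[
u(t)=\sum_{x\in X}\log^+\frac t{|x|^2}-t,
\]
and define $u_N$ in the same way from $X_N$.

\begin{lemma}\label{radial}
Almost surely, $V:=\sup_{n\ge0}\big(u(2^n)-\frac n4\log2\big)$ is finite. With positive probability, $\int_1^\infty e^{u(t)}\,dt/t=\infty$.
\end{lemma}

\begin{proof}
The densities of the $\gamma_k$ sum to $1$, so $\E u(t)=0$. Put $\bar u_n=2^{-n}\int_{2^n}^{2^{n+1}}u(t)\,dt$. Both $u(t)$ and $\bar u_n$ are centred sums of independent terms $\theta(\log\gamma_k)$ with $\theta$ a $1$-Lipschitz function. The second and fourth central moments of $\log\gamma_k$ are $O(k^{-1})$ and $O(k^{-2})$. Comparison with an independent copy gives the same bounds for $\theta(\log\gamma_k)$. So each such sum $\xi$ satisfies
\begin{equation}\label{fourth}
\E\xi^4\le3(\E\xi^2)^2+C .
\end{equation}
For $k>t^2+2$ we use instead the bound
\[
\E\big(\log^+(t/\gamma_k)\big)^2\le t^2\,\E\gamma_k^{-2}=\frac{t^2}{(k-1)(k-2)} .
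\]
Together these give $\E u(t)^2\le C\log(2t)$. By \eqref{fourth}, $\PP(u(2^n)>\frac n4\log2)=O(n^{-2})$, and the first assertion follows.

Let $\sigma^2=\E\bar u_n^2$. If $\sigma\le1$, Chebyshev's inequality gives $\PP(\bar u_n\ge-2)\ge3/4$. If $\sigma>1$, then \eqref{fourth} and H\"older's inequality give $\E|\bar u_n|\ge c\sigma$ with an absolute constant $c>0$. Also $\E|\bar u_n|=2\,\E\bar u_n^+\le2\sigma\,\PP(\bar u_n>0)^{1/2}$. Thus $\inf_n\PP(\bar u_n\ge-2)>0$, and with positive probability $\bar u_n\ge-2$ for infinitely many $n$. It remains to note that $\int_{2^n}^{2^{n+1}}e^{u(t)}dt/t\ge\frac12e^{\bar u_n}$ by convexity.
\end{proof}

\emph{The lower bound.} Suppose that $0\notin X$, $p\in X$, and a nonzero $h\in H$ vanishes on $X\setminus\{p\}$. Let $l$ be the order of vanishing of $h$ at $0$, and let $I(t)$ be the mean of $|h|^2$ on the circle $|z|^2=t$. Jensen's formula for $(z-p)h(z)/z^l$ and the concavity of the logarithm give
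\[
e^{u(t)+t}\le C_{h,p}\,t\,I(t),\qquad t\ge1 .
\]
Since $\int_0^\infty I(t)e^{-t}dt=\|h\|^2$, we get $\int_1^\infty e^{u(t)}dt/t<\infty$. By Lemma \ref{radial}, $\exc X\ge1$ with positive probability, and Theorem \ref{excess} gives $e(K)\ge1$.

Which particle is deleted does not matter. If $h\in H$ vanishes on $X\setminus\{p\}$ and $q$ is another particle, then $h(z)(z-p)/(z-q)$ belongs to $H$ and vanishes on $X\setminus\{q\}$.

\emph{The upper bound.} Put $P_N(z)=\prod_{x\in X_N}(1-z/x)$. For an integer $1\le t\le N$,
\[
|P_N(z)|^2e^{-u_N(t)-t}=\prod_{x\in X_N}\frac{|z-x|^2}{\max(|x|^2,t)} .
\]
Let $\alpha_i=\E[1/\max(\gamma_{i+1},t)]$, so that $\int|x|^{2i}/\max(|x|^2,t)\,d\mu=i!\,\alpha_i$. Expand $\Delta(x_1,\dots,x_N,z)$ in powers of $z$ and use the orthogonality of monomials for a radial weight. This gives
\[
\E\big[|P_N(z)|^2e^{-u_N(t)-t}\big]=N!\,\prod_{i=0}^N\alpha_i\ \sum_{k=0}^N\frac{|z|^{2k}}{k!\,\alpha_k}.
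\]
We have $\alpha_i\le1/t$, and $\alpha_i\le1/i$ for $i\ge1$. Therefore
\[
N!\prod_{i=0}^N\alpha_i\le\frac{t!}{t^{t+1}}\le e^{1-t}t^{-1/2}.
\]
Jensen's inequality gives $1/\alpha_k\le t+k+1$, so the sum over $k$ is at most $(t+1+|z|^2)e^{|z|^2}$. Hence
\[
\E\big[|P_N(z)|^2e^{-u_N(t)}\big]\le4e\,t^{1/2}e^{|z|^2}\qquad\text{for }|z|^2\le2t .
\]
Let $J_{N,n}$ be the integral of $|P_N|^2|z|^{-4}$ over $\{2^n\le|z|^2<2^{n+1}\}$ with respect to $\mu$. For $2^n\le N$, the last bound with $t=2^n$ gives
\[
\E[J_{N,n}e^{-u_N(2^n)}]\le4e\,2^{-n/2}.
\]
Define $V_N$ from $u_N$ as $V$ is defined from $u$. By Kostlan's theorem, $V_N$ is stochastically dominated by $V$. Now
\[
\int_{1\le|z|^2\le N}|P_N|^2|z|^{-4}d\mu\le e^{V_N}\sum_{n:\,2^n\le N}2^{n/4}J_{N,n}e^{-u_N(2^n)} ,
\]
and the sum on the right has bounded mean. So the left side is tight as $N\to\infty$. By the mean value inequality, the maximum principle and Montel's theorem, the $P_N$ are tight as random entire functions.

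Along a subsequence, $(X_N,P_N)$ converges in law to a pair $(X,P)$. The function $P$ vanishes on $X$, and $P(0)=1$. By Fatou's lemma, $\int_{|z|\ge1}|P|^2|z|^{-4}d\mu<\infty$ almost surely. For any two particles $p\ne q$, the function $P(z)/((z-p)(z-q))$ is therefore a nonzero element of $H(X\setminus\{p,q\})$. \qed

\section{Two counterexamples: proof of Propositions \ref{lp} and \ref{oblique}}

\begin{proof}[Proof of Proposition \ref{lp}]
The variable $\mathfrak f(z)$ is complex Gaussian with variance $(1-|z|^2)^{-1}$. Conditionally on $\mathfrak f(z)=0$, the derivative $\mathfrak f'(z)$ is centred complex Gaussian with variance $(1-|z|^2)^{-3}$. For $0\le p<4$ and $v\ge0$, the Kac--Rice formula \cite[Chapter 6]{AW} gives
\begin{align*}
\E\sum_{x\in Z}\frac{v(x)}{|\mathfrak f'(x)|^p}
&=\int_\D v(z)\,\E\big[|\mathfrak f'(z)|^{2-p}\,\big|\,\mathfrak f(z)=0\big]\,\frac{1-|z|^2}{\pi}\,dA\\
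&=C_p\int_\D v(z)(1-|z|^2)^{3p/2-2}\,dA ,
\end{align*}
with $C_p<\infty$. Set $c_x=\sqrt{K(x,x)}\,/\,\overline{\mathfrak f'(x)}$. For $2<p<4$, the mean of $\sum_x|c_x|^p$ is a multiple of $\int_\D(1-|z|^2)^{p/2-2}dA$, which is finite. Taking $p=1$ and $v=1$ shows that $\sum_x|\mathfrak f'(x)|^{-1}<\infty$ almost surely.

Next, $\E\int_{|z|=r}|dz|/|\mathfrak f(z)|=O(\sqrt{1-r})$. So almost surely these integrals tend to zero along a sequence $r\uparrow1$. The residue theorem then gives $\sum_xh(x)/\mathfrak f'(x)=0$ for every bounded holomorphic function $h$ on $\D$. Take $h=K_z$ and pass to complex conjugates to obtain $\sum_xc_xk_x(z)=0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{oblique}]
We need a nonzero strictly triangular idempotent. Idempotents of this kind go back to Larson \cite{La}. We use Davidson's Similarity Theorem \cite{Da}, which states the following. Let $\theta$ be an order isomorphism between two complete nests of closed subspaces of separable Hilbert spaces. Suppose that $\dim(N_2\ominus N_1)=\dim(\theta N_2\ominus\theta N_1)$ whenever $N_1\subset N_2$. Then for each $\eta>0$ there is an invertible operator $R=U+C$, with $U$ unitary, $C$ compact and $\|C\|<\eta$, such that $RN=\theta N$ for every $N$ in the first nest.

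Let $E=\mathbb Q\cap(0,1)$ with the discrete topology. The subspaces
\[
N_t=\ell^2(E\cap(0,t)),\qquad N_t^+=\ell^2(E\cap(0,t]),\qquad 0\le t\le1,
\]
form a complete nest in $\ell^2(E)$. Define
\[
\theta N_t=N_t\oplus L^2(0,t),\qquad\theta N_t^+=N_t^+\oplus L^2(0,t).
\]
These subspaces form a complete nest in $\ell^2(E)\oplus L^2(0,1)$. The map $\theta$ preserves dimensions: the gaps at a fixed $t$ are the same in both nests, and every gap between different values of $t$ is infinite-dimensional.

Let $P$ be the orthogonal projection onto the summand $L^2(0,1)$, and set $K=R^{-1}PR$. This is an idempotent of infinite rank. The difference $K-U^*PU$ is compact, and its norm tends to zero with $\eta$. Since $P(\theta N_t^+)\subset\theta N_t$, we have $KN_t^+\subset N_t$. Thus $K(x,y)=0$ whenever $x\ge y$. All nonempty principal minors of $K$ vanish, and so they are the correlation functions of the empty process.
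\end{proof}

\end{document}
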